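\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dif}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\Large\bf Bulk fields with stable brane terms}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Singular brane kinetic terms can be renormalized order by order, but the renormalized theory need not have any regularization free of ghosts and tachyons. We determine when it has one, for free fields of different spins in arbitrary warped backgrounds. The first $N$ renormalized brane coefficients come from a smooth stable brane of thickness $\epsilon$ if and only if $\epsilon$ exceeds an explicit length $\epsilon_N$, and these lengths converge to the true thickness. For an isolated negative kinetic term $a_1$ in flat space, $\epsilon_N$ is given by the real zero of a Bessel polynomial and grows as $0.6627\,N|a_1|$. We also classify the thin-brane limits with a mass gap. They reduce to the ordinary brane kinetic term if and only if a single higher-order coefficient tends to zero.
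\end{abstract}

\section{Introduction}
\label{intro}

An effective theory with extra dimensions and branes contains Brane Kinetic Terms (BKT) for its bulk fields, since loops generate them with divergent coefficients~\cite{Dvali,Georgi}. Those with derivatives parallel to the brane shift the Kaluza-Klein (KK) masses and couplings smoothly~\cite{Carena}. Those with orthogonal derivatives are singular when the thickness of the brane goes to zero. Del Aguila, P\'erez-Victoria and Santiago~\cite{APS1,APS2} showed that a classical renormalization (see also~\cite{GW,LS}) removes this singularity to second order, leaving only a shift of the nonsingular coefficients. They suggested in~\cite{APS2} that all BKT reduce in this way to the nonsingular ones. They later eliminated the even-even orthogonal terms to all orders, in a scheme which sets products of delta functions to zero~\cite{APS3}.

These results are perturbative. They do not say whether the counterterms can be summed into a theory without ghosts and tachyons, or what its thin-brane limit can be. For a brane of zero width it is known that a negative BKT is unstable~\cite{APS1} (see~\cite{Miao} for gravity). On the other hand, renormalization does produce negative coefficients, and so do stable branes of finite width.

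Here we answer these questions for the free theory of one even bulk field. Let $a_1$ be the coefficient of the ordinary BKT, and $a_2,a_3,\dots$ those of its higher-derivative partners. We find the exact range of $(a_1,\dots,a_N)$ for every $N$, every thickness and every background (Theorem~\ref{th:main}). We show that the resulting bounds recover the thickness of a smooth brane (Theorem~\ref{th:complete}), and we solve them for an isolated negative BKT (Theorem~\ref{th:bessel}). We then obtain optimal bounds on the KK masses (Theorem~\ref{th:kk}). Finally, we give necessary and sufficient conditions for a stable classical renormalization to exist, and for it to leave only the ordinary BKT (Theorem~\ref{th:thin}).

The closest earlier bounds come from scattering theory. Our first inequality is the analogue of Wigner's bound on the effective range~\cite{Wigner,PC,HL}, which was followed as a function of the radius in a background potential in~\cite{PVRA}. In flat space, the next three have the same form as the Schwarz-Pick bounds on two-dimensional phase shifts of~\cite{flux}. Hankel positivity of Wilson coefficients is also familiar~\cite{moments,hedron}, and our tools are the classical ones of Stieltjes and Krein~\cite{Akhiezer,KK}. To our knowledge, what is new is the dependence of the whole hierarchy on the thickness in a general background, its sufficiency for smooth local branes, its convergence and exact solution, and the consequences for classical renormalization.

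\section{Brane kinetic terms from thick branes}
\label{sec:setup}

We work on the interval $0\le y\le L=\pi R$ and study the brane at $y=0$. We say that it has thickness $\epsilon$, with $0<\epsilon<L$, if the Lagrangian equals the bulk one for $y\ge\epsilon$.

\subsection{Scalars, gauge fields, graviton and fermions}

The general first-order BKT of a scalar are~\cite{APS2}
\begin{equation}
\mathcal L=(1+a\delta)\,\partial_\mu\phi^\dagger\partial^\mu\phi-(1+c\delta)|\phi'|^2
+\frac b2\,\delta\,(\phi^\dagger\phi''+\mathrm{h.c.}),
\label{scalar}
\end{equation}
where a prime is $\partial_y$. We take $\delta$ to be a smooth, even, non-negative function of unit integral supported in $|y|\le\epsilon$. A mode with 4D momentum squared $z=p^2$ then obeys
\begin{equation}
-(Pf')'+Vf=z\,wf ,
\label{SL}
\end{equation}
with $w=1+a\delta$, $P=1+(b+c)\delta$ and $V=-b\delta''/2$. Warping, masses, and real counterterms with any number of deltas and up to two derivatives of the fields only change the functions $w$, $P$ and $V$. Transverse gauge bosons and transverse traceless gravitons obey (\ref{SL}) with $V=0$. The even chirality of a fermion also obeys (\ref{SL}), once the odd one has been eliminated.

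From now on $w$, $P$ and $V$ denote the bulk functions. They are smooth on $[0,L]$, with $w,P>0$, and otherwise arbitrary.

\subsection{Renormalized coefficients}

As in~\cite{LS}, we define the renormalized brane terms by matching the solution outside the brane. We take the solution selected by the thick brane at $y\ge\epsilon$, continue it to $y=0$ with the bulk equation, and expand
\begin{equation}
-\frac{Pf'}{f}\Big|_{y=0}=a_0+a_1z+a_2z^2+\dots
\end{equation}
The thick brane has the same effect on the bulk as the boundary Lagrangian
\begin{equation}
\mathcal L_{\rm brane}=\phi^\dagger\big(a_0-a_1\Box+a_2\Box^2-\dots\big)\phi\,\big|_{y=0},
\end{equation}
which has no orthogonal derivatives. The $a_n$ are therefore physical parameters, unaffected by field redefinitions inside the brane. A thin term $a\delta$ on the covering circle corresponds to $a_1=a/2$.

We keep the brane mass parameter $a_0$ finite and fixed. Let $u$ be the corresponding bulk solution at $z=0$, with $u(0)=1$, and write $f=u\chi$. Then (\ref{SL}) becomes
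\begin{equation}
\chi'=-\sigma\eta,\qquad \eta'=z\rho\chi,\qquad \rho=wu^2,\qquad \sigma=\frac1{Pu^2}.
\label{first}
\end{equation}
We assume that the theory without BKT is stable, in the following form: $u>0$ on $[0,L]$, and the boundary condition at $L$ is $\eta=\gamma\chi$ with $0\le\gamma\le\infty$. Massless fields in flat space have $\rho=\sigma=1$. In the Randall-Sundrum background, $\rho=e^{(1-\beta)ky}$ and $\sigma=e^{(1+\beta)ky}$. Here $\beta=1$ for gauge bosons, $\beta=3$ for the graviton, and $\beta$ is fixed by the bulk mass for fermions. The infrared brane is described by $k\to-k$.

The function $S=\eta/(z\chi)$ satisfies
\begin{equation}
S'=\rho+z\sigma S^2,\qquad S(0,z)=a_1+a_2z+\dots
\label{riccati}
\end{equation}
Writing $S=\sum_{n\ge0}s_n(y)z^n$, we get
\begin{equation}
s_0'=\rho,\qquad s_n'=\sigma\!\!\sum_{p+q=n-1}\!\!s_ps_q\quad(n\ge1),\qquad s_n(0)=a_{n+1}.
\label{flow}
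\end{equation}
This system is triangular and is solved by iterated integrals. Hence the map $(a_1,\dots,a_N)\mapsto(s_0(y),\dots,s_{N-1}(y))$ is a polynomial bijection of $\mathbb R^N$. Both it and its inverse tend to the identity as $y\to0$, uniformly on bounded sets.

\subsection{Stable branes}
\label{sec:stable}

The interior of the brane may be any quadratic theory which communicates with the bulk through the value $\chi(\epsilon)$. It may contain additional fields, or a lattice. Its action is $z\|\Phi\|^2-E(\Phi)$, where $\Phi$ collects the interior fields and $E$ is the mass form. In the absence of ghosts, $\|\cdot\|$ is a norm.

Let $\mathcal M^2$ be the self-adjoint operator defined by $E$ on configurations with $\chi(\epsilon)=0$. We require $\mathcal M^2\ge M^2$ for some gap $M>0$. For a single field with regular coefficients this follows if the full theory has no tachyon, because imposing $\chi=0$ for $y\geq\epsilon$ strictly raises the lowest eigenvalue.

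Let $U$ be the interior solution at $z=0$ with $\chi(\epsilon)=1$, and put $\Phi=U+\psi$, where $\psi$ vanishes at the edge. There is no cross term in $E$, and the stationary value of the action is
\[
-E(U)+z\|U\|^2+z^2\big\langle U_\parallel,(\mathcal M^2-z)^{-1}U_\parallel\big\rangle .
\]
Here $U_\parallel$ is the projection of $U$ on the closed span of the $\psi$. Matching to the bulk identifies the $z$-dependent part with $zS(\epsilon,z)$. The spectral theorem then gives
\begin{equation}
S(\epsilon,z)=\int\frac{\dif\mu(t)}{1-zt},
\label{KL}
\end{equation}
with $\mu$ a finite positive measure on $[0,M^{-2}]$. We call any brane with this property \emph{stable}. All our necessary conditions follow from (\ref{KL}) alone.

For the converse we shall use a much smaller class. A \emph{smooth} brane is given by
\begin{equation}
\mathcal L=e^{\varphi(y)}\big(\rho\,\partial_\mu\chi^\dagger\partial^\mu\chi-\sigma^{-1}|\chi'|^2\big),
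\label{smooth}
\end{equation}
with Neumann condition at $y=0$. The function $\varphi$ is smooth, constant near $0$ and zero for $y\ge\epsilon$. For a gauge boson this is just a position-dependent coupling. The kinetic and mass terms are non-negative, so there are no ghosts or tachyons, and the local light cone is that of the bulk. For such a brane $S(\epsilon,z)=\hat S(\epsilon,z)$, where $\hat S$ solves the differential equation in (\ref{riccati}) with weights $e^\varphi\rho$ and $e^{-\varphi}\sigma$, and $\hat S(0,z)=0$.

\section{Allowed brane kinetic terms}
\label{sec:allowed}

\subsection{General backgrounds}

From the solution of (\ref{flow}) we form the Hankel matrices and determinants
\begin{equation}
H_{2j-1}=(s_{p+q})_{0\le p,q<j},\qquad H_{2j}=(s_{p+q+1})_{0\le p,q<j},\qquad \Theta_n=\det H_n,
\end{equation}
with $\Theta_{-1}=\Theta_0=1$. The last diagonal entry of $H_n$ is $s_{n-1}$, and deleting its last row and column gives $H_{n-2}$. Thus $\Theta_n(y)$ depends only on the background and on $a_1,\dots,a_n$. Define
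\begin{equation}
\epsilon_N=\inf\{\,y\in(0,L]:\ \Theta_1(y)>0,\dots,\Theta_N(y)>0\,\},
\label{epsN}
\end{equation}
with $\epsilon_N=\infty$ if the set is empty.

\begin{theorem}
\label{th:main}
Let $a_1,\dots,a_N$ be real and $0<\epsilon<L$. The following are equivalent:
\begin{itemize}
\item[(i)] some smooth brane of thickness $\epsilon$ has exactly these first $N$ coefficients;
\item[(ii)] $\Theta_n(\epsilon)>0$ for $n=1,\dots,N$;
\item[(iii)] $\epsilon>\epsilon_N$.
\end{itemize}
No stable brane of any kind has these coefficients if $\epsilon<\epsilon_N$.
\end{theorem}

For instance, the allowed region for $N=2$ is
\begin{equation}
a_1>-\int_0^\epsilon\!\rho\,\dif y,\qquad
a_2>-\int_0^\epsilon\!\sigma(y)\Big(a_1+\int_0^y\!\rho\Big)^2\dif y .
\end{equation}
The proof rests on the way the determinants depend on $y$.

\begin{lemma}
\label{lem}
Let $\omega_n=\rho$ for odd $n$ and $\omega_n=\sigma$ for even $n$. For any solution of the differential equations (\ref{flow}) and any $n\geq1$,
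\begin{equation}
\Theta_n'\Theta_{n-2}-\Theta_n\Theta_{n-2}'=\omega_n\Theta_{n-1}^2 .
\label{rec}
\end{equation}
If $H_1,\dots,H_N$ are positive semidefinite at $y_1$, then $\Theta_1,\dots,\Theta_N>0$ for all $y>y_1$.
\end{lemma}

\noindent\emph{Proof.} Let $j$ be the size of $H_n$. Let $T$ be the strictly lower triangular $j\times j$ matrix with $T_{pq}=s_{p-q-1}$ for $p>q$. Then (\ref{flow}) gives
\begin{equation}
H_n'=\omega_n\,vv^T+\sigma\,(TH_n+H_nT^T),
\label{lyap}
\end{equation}
where $v=(1,0,\dots,0)^T$ for odd $n$ and $v=(s_0,\dots,s_{j-1})^T$ for even $n$. Indeed, for odd $n$ the $(p,q)$ entry of $H_n'$ contains $\sigma\sum_l s_ls_{p+q-1-l}$. The terms with $l<q$ come from $H_nT^T$ and those with $l\ge q$ from $TH_n$. For even $n$ the sum is $\sigma\sum_l s_ls_{p+q-l}$. The two products now supply $l<q$ and $l>q$, and $vv^T$ supplies $l=q$.

Suppose $\Theta_{n-2}\ne0$, and let $e$ be the last basis vector. Put $D=\Theta_n/\Theta_{n-2}$ and $X=\mathrm{adj}(H_n)\,e/\Theta_{n-2}$. Then $H_nX=De$ and $e^TX=1$, so that $D=X^TH_nX$. Since $e^TX'=0$ and $Te=0$,
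\[
D'=X^TH_n'X=\omega_n\,(v^TX)^2 .
\]
The number $\Theta_{n-2}\,v^TX$ is the determinant of $H_n$ with its last row replaced by $v^T$. It equals $\pm\Theta_{n-1}$, as one sees by expanding along that row for odd $n$, and by moving it to the top for even $n$. This proves (\ref{rec}) where $\Theta_{n-2}\neq0$. After using (\ref{flow}), it is a polynomial identity in $\rho$, $\sigma$ and the $s_l$, so it holds everywhere.

Now let $W'=\sigma TW$ with $W(y_1)=1$. By (\ref{lyap}), the derivative of $W^{-1}H_n(W^{-1})^T$ is positive semidefinite. Hence $H_n\ge0$ for $y\ge y_1$. If $\Theta_{n-2}$ and $\Theta_{n-1}$ are positive for $y>y_1$, then $\Theta_n/\Theta_{n-2}$ is non-negative there, and strictly increasing by (\ref{rec}). It is therefore positive, and the claim follows by induction. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{th:main}.} By Sylvester's criterion, (ii) means that $H_1,\dots,H_N$ are positive definite at $\epsilon$. The set in (\ref{epsN}) is open in $(0,L]$, and by the lemma it contains every point to the right of any of its points. So (ii) and (iii) are equivalent.

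For a stable brane, $s_n(\epsilon)=\int t^n\dif\mu$. The $H_n(\epsilon)$ are then Gram matrices for $\dif\mu$ or $t\,\dif\mu$, and the lemma gives $\epsilon\ge\epsilon_N$. For a smooth brane we apply the lemma to $\hat S$ with $y_1=0$, and obtain (ii).

It remains to show that (ii) implies (i). Let $\mathcal C\subset\mathbb R^N$ be the open set of all $s=(s_0,\dots,s_{N-1})$ with $\Theta_1,\dots,\Theta_N>0$. We first realize each $s\in\mathcal C$ by a discrete chain, following Stieltjes, and then make the chain smooth.

\emph{Step 1.} Let $k=\lfloor N/2\rfloor$. There is a function
\begin{equation}
G(z)=\mu_0+\sum_{i=1}^k\frac{\mu_i}{1-zt_i}
\label{rational}
\end{equation}
whose first $N$ Taylor coefficients are $s$, with distinct $t_i>0$ and with $\mu_1,\dots,\mu_k>0$. Moreover $\mu_0=0$ for even $N$, $\mu_0>0$ for odd $N$, and all the parameters are continuous in $s$. For $N=2k$ this is Gaussian quadrature~\cite{Akhiezer}, whose nodes are the eigenvalues of $H_{2k-1}^{-1}H_{2k}$. For $N=2k+1$ we apply the even case to $(s_1,\dots,s_{2k})$, whose largest Hankel matrices are $H_{2k}$ and a principal block of $H_{2k+1}$. We call the resulting weights $\mu_it_i$ and set $\mu_0=s_0-\sum_{i\ge1}\mu_i$. The form $H_{2k+1}$ evaluated on the coefficients of $\prod_i(t-t_i)$ equals $\mu_0\prod_it_i^2$, so $\mu_0>0$.

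\emph{Step 2.} Consider the operations
\[
A_\alpha:\ S\mapsto S+\alpha,\qquad B_\alpha:\ S\mapsto\frac{S}{1-\alpha zS}.
\]
The first is the evolution (\ref{riccati}) across a layer with $\sigma=0$ and $\int\rho=\alpha$. The second is the evolution with $\rho=0$ and $\int\sigma=\alpha$. A positive $\mu_0$ in (\ref{rational}) is produced by $A_{\mu_0}$. If $\mu_0=0$, put $\alpha^{-1}=\sum_i\mu_i/t_i$ and
\[
Q=1+\alpha zG=\alpha\sum_i\frac{\mu_i/t_i}{1-zt_i},\qquad \tilde G=\frac GQ=\frac{1-1/Q}{\alpha z}.
\]
Then $G=B_\alpha\tilde G$. The function $Q$ increases between its poles, so its $k-1$ zeros are positive and simple. They are the only poles of $\tilde G$, their residues are negative, and $\tilde G(\infty)>0$. Thus $\tilde G$ has the form (\ref{rational}), with $k-1$ poles and $\mu_0>0$. By iteration, $G$ is obtained from $S=0$ by applying $A_{\alpha_1},B_{\alpha_2},A_{\alpha_3},\dots$ in this order. There are $N$ parameters $\alpha_i$, positive and continuous in $s$.

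\emph{Step 3.} Let $s^*\in\mathcal C$ be the value at $\epsilon$ of the solution of (\ref{flow}) with the given $a_n$. Take a closed ball $\mathcal B\subset\mathcal C$ with centre $s^*$ and radius $\Delta$. For small $d$, divide $[\epsilon-(N+1)d,\epsilon-d]$ into consecutive layers $I_1,\dots,I_N$ of width $d$. For $s\in\mathcal B$ define a step function $\varphi$ by
\[
e^{\varphi}=\frac{\alpha_i}{\int_{I_i}\rho}\ \text{ on odd layers},\qquad
e^{-\varphi}=\frac{\alpha_i}{\int_{I_i}\sigma}\ \text{ on even layers},
\]
with $e^\varphi=d/\epsilon$ to the left of the layers and $\varphi=0$ to their right.

To the left, $\hat S$ is $d/\epsilon$ times the solution with $\varphi=0$, so its coefficients are $O(d)$. In each layer one weight has integral $\alpha_i$ and the other has integral $O(d^2)$. Every iterated integral containing the small weight is $O(d^2)$, and dropping these gives exactly $A_{\alpha_i}$ or $B_{\alpha_i}$. The last interval contributes $O(d)$. Hence the first $N$ coefficients of $\hat S(\epsilon,z)$ are $s+O(d)$, uniformly on $\mathcal B$.

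Fix $d$ so that the error is less than $\Delta/2$. Next convolve $\varphi$ with a fixed smooth kernel of width less than $d$. The iterated integrals are Lipschitz functions of the weights on bounded subsets of $L^1$. A narrow enough kernel therefore changes the coefficients by less than $\Delta/2$, for all $s\in\mathcal B$.

We now have a family of smooth branes whose coefficients $F(s)$ at $\epsilon$ are continuous in $s$ and obey $|F(s)-s|<\Delta$. The map $s\mapsto s^*+s-F(s)$ sends $\mathcal B$ into itself, and by Brouwer's theorem it has a fixed point. At this point $F(s)=s^*$, so the corresponding brane has exactly the required $a_1,\dots,a_N$. \hfill$\square$

\subsection{The thickness of the brane}

The lower bounds $\epsilon_N$ are nondecreasing in $N$. In the limit they lose no information.

\begin{theorem}
\label{th:complete}
Consider a smooth brane with $\varphi\not\equiv0$, and let $\epsilon$ be the right end of the support of $\varphi$. The lengths $\epsilon_N$ computed from its renormalized coefficients converge to $\epsilon$.
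\end{theorem}

We use Krein's theorem on strings~\cite{KK,KW}. A string is a nondecreasing mass function $\mathsf m(x)$ on $[0,\ell)$, with $\ell\le\infty$. For $z<0$, let $\chi$ be the positive nonincreasing solution of $\dif\chi_x=-z\chi\,\dif\mathsf m$, vanishing at $\ell$ if $\ell$ is finite, and put $q(z)=-\chi(0)/\chi_x(0^-)$. The theorem states that this defines a bijection between strings and functions of the form
\[
q(z)=q_\infty+\int_{[0,\infty)}\frac{\dif\zeta(\lambda)}{\lambda-z},\qquad q_\infty\ge0,\quad\dif\zeta\ge0,\quad\int\frac{\dif\zeta}{1+\lambda}<\infty .
\]
If $q\neq0$ belongs to this class, so does $-1/(zq)$.

\medskip
\noindent\emph{Proof.} We know that $\epsilon_N<\epsilon$. Suppose that $\lim\epsilon_N<y_1<\epsilon$. Then all the $\Theta_n(y_1)$ are positive, and by Stieltjes' theorem~\cite{Akhiezer} the $s_n(y_1)$ are the moments of a positive measure on $[0,\infty)$. The function $S(y_1,z)$ is meromorphic and regular at $z=0$. The measure thus has compact support, and $S(y_1,z)$ has the form (\ref{KL}). Therefore $-1/(zS(y_1,z))$ is the function $q$ of some string $\Sigma$.

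We can now build two strings with $q=-1/(zS(\epsilon,z))$. The first is the brane itself, with
\[
x=\int_y^\epsilon e^{-\varphi}\sigma,\qquad \mathsf m=\int_y^\epsilon e^{\varphi}\rho ,
\]
extended by a massless half-line. In these variables $\chi_x=\eta$, and the mode equation is the string equation. The second consists of the bulk segment $y_1\le y\le\epsilon$, parametrized in the same way with $\varphi=0$, followed by $\Sigma$.

By Krein's theorem the two strings coincide. On the initial segment, both satisfy $\int_0^x(\dif\mathsf m/\dif x)^{1/2}\dif x=\int_y^\epsilon(\rho\sigma)^{1/2}\dif y$. A given $x$ therefore corresponds to the same $y$ in both. Equating the densities gives $e^{2\varphi}\rho/\sigma=\rho/\sigma$ on $[y_1,\epsilon]$, which contradicts the definition of $\epsilon$. \hfill$\square$

\subsection{Flat space}
\label{sec:flat}

Here $\rho=\sigma=1$, and we take $L$ large enough to contain the zeros below. With $z=m^2$, the solution of (\ref{riccati}) is
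\[
mS=\tan(\tau_1m+\tau_3m^3+\tau_5m^5+\dots),
\]
where $\tau_1=y+a_1$ and the other $\tau$'s do not depend on $y$. For example, $\tau_3=a_2-a_1^3/3$ and $\tau_5=a_3-a_1^2a_2+a_1^5/5$. The first determinants are
\begin{equation}
\Theta_1=\tau_1,\qquad \Theta_2=\frac{\tau_1^3}3+\tau_3,\qquad
\Theta_3=\frac{\tau_1^6}{45}+\frac{\tau_1^3\tau_3}3+\tau_1\tau_5-\tau_3^2 .
\end{equation}
As a check, for $\tau_1=1/8$ and $\tau_n=\gamma_n/2$ ($n\geq3$), the conditions $\Theta_2,\Theta_3,\Theta_4\ge0$ reproduce the three bounds in Eq.~(15) of~\cite{flux}.

In this case (\ref{rec}) is the Burchnall-Chaundy recursion~\cite{BC}. Up to normalization, the $\Theta_n$ are thus the Adler-Moser polynomials~\cite{AM}. By dimensional analysis their leading terms in $y$ are their values when all the $a_n$ vanish, which are positive by Lemma~\ref{lem}. Hence the minimal thickness $\epsilon_N$ is the largest positive zero of the first $N$ Adler-Moser polynomials, or zero if they have none.

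The theory used in most applications has $a_n=0$ for $n\ge2$, and it can be solved at all orders. Let $\theta_n$ be the reverse Bessel polynomials~\cite{Grosswald}. They obey $\theta_0=1$, $\theta_1=x+1$ and
\begin{equation}
\theta_{n+1}=(2n+1)\theta_n+x^2\theta_{n-1},\qquad \theta_n'=\theta_n-x\theta_{n-1}.
\label{bessel}
\end{equation}
For odd $n$, $\theta_n$ has a single real zero, which we call $-r_n$. In particular, $r_1=1$ and $r_3\simeq2.32$.

\begin{theorem}
\label{th:bessel}
In flat space, let $a_1<0$ and $a_2=\dots=a_N=0$. If $n$ is the largest odd integer not exceeding $N$, then
\begin{equation}
\epsilon_N=r_n|a_1|,\qquad r_n=\lambda_*\Big(n+\frac12\Big)+O(1/n).
\label{linear}
\end{equation}
Here $\lambda_*=0.6627\dots$ is the Laplace limit, the positive zero of
\[
\xi(\lambda)=\sqrt{1+\lambda^2}+\ln\frac{\lambda}{1+\sqrt{1+\lambda^2}} .
\]
\end{theorem}

\noindent\emph{Proof.} We claim that, if $a_1$ is the only nonzero coefficient, then for every $n\geq0$
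\begin{equation}
\Theta_n=\kappa_n\,y^{n(n-1)/2}\,a_1^n\,\theta_n(y/a_1),\qquad \kappa_n=\prod_{j=1}^n\frac1{(2j-1)!!}.
\label{closed}
\end{equation}
Both sides are homogeneous polynomials of degree $n(n+1)/2$ in $(y,a_1)$, so we may set $a_1=1$ and take $y>0$. The cases $n\le2$ follow from the expressions above. For $n\ge2$, (\ref{bessel}) gives
\begin{align*}
&(2n-1)\theta_{n+1}\theta_{n-1}+y\,(\theta_{n+1}'\theta_{n-1}-\theta_{n+1}\theta_{n-1}')\\
&\qquad=\theta_{n+1}\big[(2n-1)\theta_{n-1}+y^2\theta_{n-2}\big]-y^2\theta_n\theta_{n-1}
=(2n+1)\theta_n^2 .
\end{align*}
Since $\kappa_{n+1}\kappa_{n-1}=\kappa_n^2/(2n+1)$, the right-hand side of (\ref{closed}) obeys (\ref{rec}).

If (\ref{closed}) holds up to $n$, the ratio $\Theta_{n+1}/\Theta_{n-1}$ can therefore differ from the claimed one only by a constant. The claimed ratio vanishes as $y\to0$. So does the true one: $H_{n+1}$ is positive definite for $y>0$ by Lemma~\ref{lem}, and its Schur complement obeys $0<\Theta_{n+1}/\Theta_{n-1}\le s_n(y)\to0$. This proves (\ref{closed}).

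The standard expressions for Bessel functions of half-integer order~\cite{DLMF} give, with $\nu=n+1/2$ and $r>0$,
\[
\theta_n(-r)=\sqrt{2/\pi}\;r^{\nu}e^{-r}\big[K_\nu(r)+(-1)^n\pi I_\nu(r)\big].
\]
For $a_1<0$, the even determinants are thus positive for all $y>0$. An odd one is positive exactly when $\pi I_\nu(r)/K_\nu(r)>1$ at $r=y/|a_1|$. This ratio increases from $0$ to $\infty$ with $r$, and decreases with $\nu$~\cite{DLMF}. So the condition is $y>r_n|a_1|$, and $r_n$ increases with $n$. This gives $\epsilon_N$.

Finally, the uniform expansions at large order~\cite{DLMF} give
\[
\frac{\pi I_\nu(\nu\lambda)}{K_\nu(\nu\lambda)}=e^{2\nu\xi(\lambda)}\big(1+O(1/\nu)\big).
\]
Hence $\xi(r_n/\nu)=O(\nu^{-2})$. Since $\xi'>0$, the asymptotic formula follows. \hfill$\square$

\medskip
A negative BKT is therefore compatible with stability at every finite order. However, suppressing its partners through order $N$ requires a thickness proportional to $N$, whereas the Wigner-type bound asks only for $\epsilon\geq|a_1|$.

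The bound $\epsilon\ge r_n|a_1|$ cannot be evaded by tolerating heavy tachyons. If $\mathcal M^2$ has a bounded inverse but is not positive, (\ref{KL}) still holds with a positive measure on the real line. This is enough for $\Theta_n(\epsilon)\ge0$ when $n$ is odd, so a violation of the bound requires a ghost.

\subsection{Kaluza-Klein masses}

We return to a general background. For a given thickness and gap, the first two coefficients control the spectrum. Write $s_0=\Theta_1(\epsilon)$ and $s_1=\Theta_2(\epsilon)$, and suppose $s_0>0$ (otherwise $S(\epsilon,z)=0$). Define
\begin{equation}
S_-(z)=\frac{s_0}{1-zs_1/s_0},\qquad S_+(z)=s_0+\frac{zs_1}{1-z/M^2}.
\end{equation}

\begin{theorem}
\label{th:kk}
Let $m_j$, $j=0,1,\dots$, be the KK masses for a stable brane of thickness $\epsilon$ and gap $M$. Let $m_j^\pm$ be those obtained when $S(\epsilon,z)$ is replaced by $S_\pm(z)$. Then
\begin{equation}
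\min(m_j^+,M)\le\min(m_j,M)\le\min(m_j^-,M).
\end{equation}
Both bounds are attained by stable branes with the same $\epsilon$, $M$, $a_1$ and $a_2$.
\end{theorem}

\noindent\emph{Proof.} For $z<M^2$, the function $t\mapsto1/(1-zt)$ is convex on $[0,M^{-2}]$. Jensen's inequality and the bound by the chord give $S_-\le S(\epsilon,z)\le S_+$. Equality holds for a measure concentrated at $s_1/s_0$, and for one concentrated at the two endpoints, respectively. These measures have moments $s_0$ and $s_1$, and they are admissible because $s_1\le s_0/M^2$.

Put $\tan\vartheta=\eta/\chi$. Then
\[
\vartheta'=z\rho\cos^2\vartheta+\sigma\sin^2\vartheta,\qquad \vartheta(\epsilon,z)=\arctan\big(zS(\epsilon,z)\big).
\]
On $0\le z<M^2$, the angle $\vartheta(L,z)$ starts at zero and increases strictly with $z$. It also increases with the initial value. The masses below $M$ solve $\vartheta(L,m_j^2)=\arctan\gamma+j\pi$, so a larger $S$ gives smaller masses. \hfill$\square$

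\section{General brane kinetic terms in the thin-brane limit}
\label{sec:thin}

Classical renormalization consists in sending $\epsilon\to0$ while the interior of the brane is adjusted to keep the $a_n$ finite. We can now say when this is possible without instabilities, and what the outcome is.

\begin{theorem}
\label{th:thin}
In any background:
\begin{itemize}
\item[(a)] There are stable branes with $\epsilon\to0$ and fixed $a_1,\dots,a_N$ if and only if the Hankel matrices $(a_{p+q+1})$ and $(a_{p+q+2})$ that can be formed from these numbers are positive semidefinite. Smooth branes then suffice.
\item[(b)] Take stable branes with $\epsilon\to0$, a common gap $M$ and convergent $a_1$. Along a subsequence,
\begin{equation}
S(\epsilon,z)\to S_*(z)=\int\frac{\dif\mu_*(t)}{1-zt},\qquad a_n\to\int t^{n-1}\dif\mu_*(t),
\label{limit}
\end{equation}
for $z\notin[M^2,\infty)$, where $\mu_*$ is a positive measure on $[0,M^{-2}]$. The KK masses below $M$ converge to those of the thin brane with $S(0,z)=S_*(z)$.
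\item[(c)] The sequence in (b) converges to the theory with only the ordinary BKT if and only if $a_2\to0$. This always happens if the gap tends to infinity.
\item[(d)] Every finite positive measure $\mu_*$ with compact support in $[0,\infty)$ arises in (\ref{limit}), for $z\notin(0,\infty)$, from some sequence of smooth branes with $\epsilon\to0$.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} (a) The matrices in question are $H_1(0),\dots,H_N(0)$. Necessity follows from $H_n(\epsilon)\ge0$ as $\epsilon\to0$. Conversely, Lemma~\ref{lem} with $y_1=0$ gives $\epsilon_N=0$, and Theorem~\ref{th:main} applies.

(b) The measure in (\ref{KL}) has total mass $a_1+\int_0^\epsilon\rho$, which is bounded. A subsequence therefore converges weakly on $[0,M^{-2}]$. This gives the convergence of $S(\epsilon,z)$, locally uniformly in $z$, and of each $s_n(\epsilon)$. By the remark after (\ref{flow}), $a_{n+1}$ has the same limit as $s_n(\epsilon)$. The angle $\vartheta(L,z)$ then converges locally uniformly on $[0,M^2)$ to a strictly increasing function, so the masses converge.

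(c) The function $S_*$ is constant exactly when $\mu_*$ is concentrated at $t=0$, that is, when $\int t\,\dif\mu_*=0$. If $a_2\to0$, every subsequential limit is thus the constant $\lim a_1$. If not, (b) yields a subsequence with a nonconstant limit. The last statement follows from $0\le s_1(\epsilon)\le s_0(\epsilon)/M^2$.

(d) By (a), for each $N$ there is a smooth brane of thickness $L/(N+1)$ whose first $N$ coefficients are the moments of $\mu_*$. Each moment of its measure (\ref{KL}) tends to the corresponding moment of $\mu_*$. A measure of compact support is determined by its moments, so the measures converge weakly. The function $1/(1-zt)$ is bounded and continuous on $t\ge0$ for the stated values of $z$, and (\ref{limit}) follows. \hfill$\square$

\medskip
Part (c) gives a nonperturbative form of the reduction proposed in~\cite{APS2}. Once stability is imposed, the single renormalization condition $a_2\to0$ removes all the higher operators. Without it, (d) shows that the possible limits form an infinite-dimensional family, which no finite list of BKT describes. The fermion spectrum with an odd-odd term found in~\cite{APS1} is a two-parameter example, with $a_1=a^L/2$ and $a_2=(a^L)^2a^R/24$.

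Let us apply these results to the singular Lagrangian (\ref{scalar}). Following the use of field redefinitions in~\cite{APS1,APS3}, put $h=1+b\delta/2+b^2\delta^2/4$ and $g=1+c\delta+c^2\delta^2$. Both functions are at least $3/4$ for all real $b$ and $c$. Consider
\begin{equation}
\mathcal L=\big(1+(a-b)\delta\big)\,h^2\,\partial_\mu\phi^\dagger\partial^\mu\phi-g\,\big|(h\phi)'\big|^2 .
\label{resummed}
\end{equation}
After integration by parts, this agrees with (\ref{scalar}) to first order. For $a=c=0$ its second-order part is
\[
\frac{b^2}4\Big\{-\delta^2\,\partial_\mu\phi^\dagger\partial^\mu\phi-|(\delta\phi)'|^2+\delta^2(\phi^\dagger\phi''+\mathrm{h.c.})\Big\},
\]
which is the counterterm of~\cite{APS2}. In terms of $\chi=h\phi$ we read off $s_0(\epsilon)=\epsilon+(a-b)/2$. The renormalized coefficients are therefore $a_0=0$ and $a_1=(a-b)/2$, for every profile and every $\epsilon$.

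If $a\ge b$, the brane (\ref{resummed}) is stable. For $\chi(\epsilon)=0$, the Cauchy-Schwarz inequality gives $|\chi|^2\le\frac43\epsilon\int_0^\epsilon g|\chi'|^2$, so we may take $M^{-2}=\frac43\epsilon\,s_0(\epsilon)$. The gap diverges as $\epsilon\to0$. By Theorem~\ref{th:thin}(c), the exact theory converges to the one with the ordinary BKT $(a-b)\delta$, whatever the profile and the signs of $b$ and $c$.

If $a<b$, no choice of counterterms or additional brane fields with these values of $a_0$ and $a_1$ is stable for $\epsilon<(b-a)/2$. If $a_2,\dots,a_N$ are also to vanish, Theorem~\ref{th:bessel} raises this threshold by the factor $r_n\sim0.6627\,N$, and every larger thickness can be achieved. Thus the classical renormalization of (\ref{scalar}), with these renormalized values, has a stable thin-brane limit if and only if $a\ge b$. In particular, a positive $b$ term on its own has none, although it can be renormalized at each order of perturbation theory.

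We close with the limits of this analysis. It concerns the quadratic action of one bulk field on a fixed background. Interactions may impose further conditions, and so may, for the graviton, the scalar modes and the matter needed to support the profile (\ref{smooth}). Such conditions can only reduce the allowed region, so the lower bounds on the thickness would remain valid at tree level.

\begin{thebibliography}{99}
\bibitem{Dvali} G.~Dvali, G.~Gabadadze and M.~Porrati, Phys. Lett. B485 (2000) 208.
\bibitem{Georgi} H.~Georgi, A.~K.~Grant and G.~Hailu, Phys. Lett. B506 (2001) 207.
\bibitem{Carena} M.~Carena, T.~M.~P.~Tait and C.~E.~M.~Wagner, Acta Phys. Polon. B33 (2002) 2355.
\bibitem{APS1} F.~del Aguila, M.~P\'erez-Victoria and J.~Santiago, \emph{Bulk fields with general brane kinetic terms}, hep-th/0302023.
\bibitem{APS2} F.~del Aguila, M.~P\'erez-Victoria and J.~Santiago, \emph{Bulk fields with brane terms}, hep-ph/0310352.
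\bibitem{GW} W.~D.~Goldberger and M.~B.~Wise, \emph{Renormalization group flows for brane couplings}, hep-th/0104170.
\bibitem{LS} A.~Lewandowski and R.~Sundrum, \emph{RS1, higher derivatives and stability}, hep-th/0108025.
\bibitem{APS3} F.~del Aguila, M.~P\'erez-Victoria and J.~Santiago, \emph{Effective description of brane terms in extra dimensions}, hep-ph/0601222.
\bibitem{Miao} R.-X.~Miao, \emph{Ghost problem, spectrum identities and various constraints on brane-localized gravity}, arXiv:2310.16297.
\bibitem{Wigner} E.~P.~Wigner, Phys. Rev. 98 (1955) 145.
\bibitem{PC} D.~R.~Phillips and T.~D.~Cohen, Phys. Lett. B390 (1997) 7.
\bibitem{HL} H.-W.~Hammer and D.~Lee, \emph{Causality and the effective range expansion}, arXiv:1002.4603.
\bibitem{PVRA} M.~Pav\'on Valderrama and E.~Ruiz Arriola, nucl-th/0506047.
\bibitem{flux} J.~Elias Mir\'o, A.~L.~Guerrieri, A.~Hebbar, J.~Penedones and P.~Vieira, \emph{Flux tube S-matrix bootstrap}, arXiv:1906.08098.
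\bibitem{moments} B.~Bellazzini, J.~Elias Mir\'o, R.~Rattazzi, M.~Riembau and F.~Riva, \emph{Positive moments for scattering amplitudes}, arXiv:2011.00037.
\bibitem{hedron} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, \emph{The EFT-hedron}, arXiv:2012.15849.
\bibitem{Akhiezer} N.~I.~Akhiezer, \emph{The Classical Moment Problem}, Oliver and Boyd, 1965.
\bibitem{KK} I.~S.~Kac and M.~G.~Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) 103 (1974) 19.
\bibitem{KW} S.~Kotani and S.~Watanabe, \emph{Krein's spectral theory of strings and generalized diffusion processes}, Lecture Notes in Math. 923 (1982) 235.
\bibitem{BC} J.~L.~Burchnall and T.~W.~Chaundy, Proc. London Math. Soc. 30 (1930) 401.
\bibitem{AM} M.~Adler and J.~Moser, Commun. Math. Phys. 61 (1978) 1.
\bibitem{Grosswald} E.~Grosswald, \emph{Bessel Polynomials}, Lecture Notes in Math. 698, Springer, 1978.
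\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sections 10.37, 10.41 and 10.49.
\end{thebibliography}

\end{document}
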